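# A short proof of General Néron Desingularization in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfister and Popescu gave a constructive proof of General Néron Desingularization for one-dimensional local rings. We give a shorter and more elementary proof, which needs neither coefficient fields nor an infinite residue field. It uses the equational criterion for flatness, the Jacobian criterion over a field, basic properties of smooth algebras, and one Taylor expansion.

## 1. Introduction

An $A$-algebra is *standard smooth* if it has a presentation $A[X_1,\dots,X_n]/(f_1,\dots,f_r)$ in which some $r\times r$ minor of the Jacobian matrix $J_f=(\partial f_i/\partial X_j)$ is invertible. Such an algebra is also standard smooth in the sense of [PP].

**Theorem 1.** *Let $(A,\mathfrak m)\to A'$ be a regular morphism of one-dimensional Noetherian local rings such that $\mathfrak mA'$ is the maximal ideal of $A'$. Then every $A$-morphism $B\to A'$, with $B$ of finite type over $A$, factors through a standard smooth $A$-algebra.*

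This is the main theorem of Pfister and Popescu [PP, Theorem 2]. They assume in addition that $A/\mathfrak m$ is infinite and that $A$ and $A'$ have compatible coefficient fields. Our argument proves the following more general statement.

**Theorem 2.** *Let $A$ be Noetherian and let $\Lambda$ be a flat $A$-algebra. Suppose that every fibre $\Lambda\otimes_A\kappa(\mathfrak p)$ is a finite, possibly empty, product of separable field extensions of $\kappa(\mathfrak p)$. Then every $A$-morphism $B\to\Lambda$, with $B$ of finite type over $A$, factors through a standard smooth $A$-algebra.*

Separable extensions are not assumed to be algebraic or finitely generated.

*Theorem 2 implies Theorem 1.* The fibre of $A\to A'$ over $\mathfrak m$ is a field. The other fibres contain only non-maximal, hence minimal, primes of $A'$. So every fibre is Artinian. Being geometrically regular, it is a finite product of separable field extensions. ∎

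### Earlier proofs

Néron [N] treated discrete valuation rings. Popescu [P] treated all regular morphisms of Noetherian rings, with a much harder proof; see also [Sp, Sw]. In dimension one, constructive proofs were given for domains in [AP] and then in [PP]. A uniform version of the last part of [PP] appears in [KPP]. The easy proof in [KK] concerns a different case, that of an Artinian base.

The Stacks Project reduces Popescu's theorem to the case of a base field [St, Tag 07F5], and that argument also yields Theorem 2. It rests on Elkik's symmetric algebra construction [E], on lifting across nilpotent ideals [St, 07CM], and on the lifting and desingularization lemmas [St, 07CN, 07CQ]. Tang [T] extends this reduction to non-Noetherian rings, using animated rings and cotangent complexes.

### What is new

Both theorems are therefore known, and the contribution of this paper is the proof. It makes three simplifications.

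1. **No algebra is lifted from a quotient of $A$.** We induct on the property that equations can be solved modulo an ideal inside an algebra that is already smooth over $A$. This removes the lifting lemma of [St], and the structure theory of Artinian algebras used in [PP].
2. **The errors map to zero in $\Lambda$.** The Newton correction is then an étale extension whose new variables map to $0$ and whose Jacobian determinant maps to $1$. It is needed only modulo radical ideals, so there is no torsion to control. One Taylor expansion replaces Steps 7 and 8 of [PP], or the desingularization lemma of [St].
3. **The generic points are joined by one idempotent variable.** The explicit system (1) below replaces the three lemmas of Elkik and Steps 1–4 in [PP]. We use no symmetric algebras, no ideal $H_{B/A}$ and no general position argument.

Two ideas are borrowed from [St, 07F5, 07CM]: Noetherian induction on ideals of $A$, and the use of the equational criterion for flatness. The substitution in Lemma 6 is the classical one from Newton's lemma in Tougeron's form; compare [A, E, PP].

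Section 3 contains the complete proof of Theorem 2. Section 4 shows that the method keeps the algorithmic feature of [PP].

## 2. Standard facts

Besides elementary commutative algebra, we use three textbook facts.

**(F1)** Let $\Lambda$ be flat over $A$, and let $\sum_i a_i\sigma_i=0$ with $a_i\in A$ and $\sigma_i\in\Lambda$. Then there are finitely many $\lambda_j\in\Lambda$ and $c_{ij}\in A$ with $\sigma_i=\sum_jc_{ij}\lambda_j$ for all $i$ and $\sum_ia_ic_{ij}=0$ for all $j$. [M, Theorem 7.6]

**(F2)** A standard smooth $A$-algebra $S$ is flat. Every $A$-morphism $S\to R/N$ with $N^2=0$ lifts to $S\to R$. [St, 00T7, 00TA, 00TN]

**(F3)** Let $k(y_1,\dots,y_n)$ be a separable extension of a field $k$, and let $\mathfrak q$ be the kernel of $k[Y]\to k(y)$. If $h=(h_1,\dots,h_s)$ minimally generates $\mathfrak qk[Y]_{\mathfrak q}$, then $J_h(y)$ has rank $s$. [M, Theorems 25.2 and 26.9]

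All tuples and systems of polynomials are finite. A tuple or matrix is said to lie in an ideal when all its entries do. We write $\mathbf 1$ for an identity matrix.

## 3. Proof of Theorem 2

A *chart* is a standard smooth $A$-algebra $S$ together with an $A$-morphism $S\to\Lambda$. We call the image of an element its *value*, and we write $I_S$ for the ideal of elements of value $0$.

There are two ways to enlarge a chart $S$.

- We may adjoin variables with any prescribed values.
- Let $g_1,\dots,g_r\in S[T_1,\dots,T_r]$ and $\Delta=\det(\partial g_i/\partial T_j)$. Then $S[T,V]/(g,V\Delta-1)$ is standard smooth over $A$, because the combined Jacobian matrix is block triangular. It becomes a chart if we give $T$ a value for which $g$ has value $0$ and $\Delta$ has invertible value.

**Definition.** An ideal $\mathfrak b\subseteq A$ is *good* if, for every system $F$ in $A[Y]$ and every zero $y$ of $F$ in $\Lambda$, there are a chart $S$ and a tuple $\tilde y$ in $S$ of value $y$ with $F(\tilde y)\in\mathfrak bS$.

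The unit ideal is good: take $S=A[Y]$. An ideal containing a good ideal is good. Writing $B=A[Y]/(F)$, we see that **Theorem 2 says that the zero ideal is good.**

The first lemma uses flatness to improve the error term.

**Lemma 3.** *Let $\mathfrak b$ be good, let $\mathfrak a\subseteq A$ be any ideal, and suppose $F(y)\in\mathfrak a\Lambda$. Then there are a chart $S$ and a tuple $\tilde y$ in $S$ of value $y$ with $F(\tilde y)\in\mathfrak aS+\mathfrak bI_S$.*

*Proof.* Write $F(y)=\sum_l a_lw_l$ with $a_l\in\mathfrak a$ and tuples $w_l$ in $\Lambda$. Replacing $F$ by $F-\sum_l a_lW_l$ and $y$ by $(y,w)$, we may assume $\mathfrak a=0$.

Choose $S$ and $\tilde y$ as in the definition. Each entry of $F(\tilde y)$ has value $0$ and has the form $\sum_i\beta_is_i$ with $\beta_i\in\mathfrak b$ and $s_i\in S$. By (F1), the value of $s_i$ is $\sum_jc_{ij}\lambda_j$, where $\sum_i\beta_ic_{ij}=0$. Adjoin variables $U_j$ with values $\lambda_j$. Then
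$$\sum_i\beta_is_i=\sum_i\beta_i\Bigl(s_i-\sum_jc_{ij}U_j\Bigr)\in\mathfrak bI_{S[U]}.$$
Do this for each entry. ∎

**Lemma 4.** *If $\mathfrak b$ is good, so is $\mathfrak b^2$.*

*Proof.* Let $F(y)=0$. Lemma 3 gives a chart $S$ and $\tilde y$ of value $y$ with $F(\tilde y)\in\mathfrak bI_S$. Apply Lemma 3 again, to generators and relations of the finitely presented algebra $S/I_S\subseteq\Lambda$. This gives a chart $R$ and a value-preserving $A$-morphism $S\to S/I_S\to R/\mathfrak bI_R$. By (F2), it lifts to
$$\varphi\colon S\to R/\mathfrak b^2I_R.$$
Since $\varphi(I_S)\subseteq\mathfrak bI_R/\mathfrak b^2I_R$, we have $\varphi(\mathfrak bI_S)=0$. So any representative of $\varphi(\tilde y)$ in $R$ has value $y$ and solves $F$ modulo $\mathfrak b^2R$. ∎

Next we treat the fibres. Let $K$ be any ring, $F$ a system in $K[Y]$, and $y$ a zero of $F$ in a $K$-algebra $L$. A *cover* of $(F,y)$ is a system $f$ in a polynomial ring $K[Y,Z]$, together with a zero $x=(y,z)$ of $f$ in $L$, such that
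$$F\in(f)\qquad\text{and}\qquad J_f(x)\text{ has a right inverse over }L.$$
The second condition says that $J_f(x)$ is surjective.

**Lemma 5.**

(a) *Let $L=L_1\times L_2$ and $y=(y_1,y_2)$. If $(F,y_1)$ and $(F,y_2)$ have covers, so does $(F,y)$.*

(b) *Suppose that $K$ and $L$ are finite products of fields, and that each factor of $L$ is separable over the image of $K$ in it. Then $(F,y)$ has a cover.*

*Proof.* (a) For $i=1,2$, let $f_i(Y,Z_i)$ be a cover, with zero $(y_i,z_i)$ in $L_i$. Take a new variable $E$ and new tuples of variables $W_1,W_2$, and let $f$ be the system
$$E^2-E,\qquad f_1-EW_1,\qquad f_2-(1-E)W_2.\tag{1}$$
The quotient by $(f)$ is a product of two rings, where $E=0$ and $E=1$ respectively. The system $f_1$ vanishes in the first and $f_2$ in the second. Hence $F\in(f)$.

In $L_1$, the system $f$ has the zero
$$Y=y_1,\quad Z_1=z_1,\quad Z_2=0,\quad E=0,\quad W_1=0,\quad W_2=f_2(y_1,0).$$
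At this point, the columns of $J_f$ belonging to $E$, $(Y,Z_1)$ and $W_2$ form the surjective matrix
$$\begin{pmatrix}-1&0&0\\ 0&J_{f_1}(y_1,z_1)&0\\ *&*&-\mathbf 1\end{pmatrix}.$$
Symmetrically, there is such a zero in $L_2$ with $E=1$. Together they give the required zero in $L$.

(b) If $L=0$, take $f=F$. Otherwise, by (a), we may assume that $L$ is a field. The image $k$ of $K$ in $L$ is one of the factors of $K$. Let $\mathfrak q$ be the kernel of $K[Y]\to L$, so that $K[Y]_{\mathfrak q}$ is a localization of $k[Y]$. Choose $h$ in $\mathfrak q$ minimally generating $\mathfrak qK[Y]_{\mathfrak q}$, and choose $c\notin\mathfrak q$ with $cF\in(h)$. By (F3), the system $(h,\,cZ-1)$ with the zero $(y,1/c(y))$ is a cover. ∎

**Lemma 6.** *Let $\mathfrak a\ne A$ be a radical ideal, and let $\Sigma\subseteq A$ be the set of nonzerodivisors modulo $\mathfrak a$. If $\mathfrak a+(d^2)$ is good for every $d\in\Sigma$, then $\mathfrak a$ is good.*

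*Proof.* The elements of $\Sigma$ are nonzerodivisors on $R/\mathfrak aR$ for every flat $A$-algebra $R$. The ring $K=\Sigma^{-1}(A/\mathfrak a)$ is the product of the fields $\kappa(\mathfrak p)$ for $\mathfrak p$ minimal over $\mathfrak a$. The ring $L=\Sigma^{-1}(\Lambda/\mathfrak a\Lambda)$ is the product of the corresponding fibres.

Let $F(y)=0$. By Lemma 5(b), the image of $(F,y)$ over $K$ and $L$ has a cover $f=(f_1,\dots,f_r)$ with zero $x=(y,z)$. Put $X=(Y,Z)$. Replace $f$ by $s_1f(Y,Z/s_2)$ and $z$ by $s_2z$, for suitable $s_1,s_2\in\Sigma$. We can then lift $f$ to $A[X]$ and $x$ to $\Lambda$, keeping the given $y$. Now clear denominators in the two conditions defining a cover. We get $d\in\Sigma$ and a matrix $\gamma$ over $\Lambda$ with
$$dF\in(f)+\mathfrak aA[X],\qquad f(x)\in\mathfrak a\Lambda,\qquad J_f(x)\gamma-d\mathbf 1\in\mathfrak a\Lambda.\tag{2}$$

Let $\Gamma$ be a matrix of variables. Apply Lemma 3, with $\mathfrak b=\mathfrak a+(d^2)$, to the polynomials $f(X)$ and $J_f(X)\Gamma-d\mathbf 1$ at the point $(x,\gamma)$. We obtain a chart $S$, and $\tilde x,\tilde\gamma$ in $S$ of values $x,\gamma$, such that
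$$f(\tilde x)\equiv d^2b,\qquad J_f(\tilde x)\tilde\gamma\equiv d\mathbf 1+d^2M\pmod{\mathfrak aS},$$
where the vector $b$ and the matrix $M$ have value $0$.

Let $T=(T_1,\dots,T_r)$ be a column of variables, and put $\xi=\tilde x+d\tilde\gamma T$. By Taylor's formula,
$$f(\xi)=f(\tilde x)+d\,J_f(\tilde x)\tilde\gamma\,T+d^2Q,\qquad Q\in(T)^2S[T].$$
Hence
$$f(\xi)\equiv d^2g\pmod{\mathfrak aS[T]},\qquad\text{where }g=b+(\mathbf 1+dM)T+Q.\tag{3}$$

Give $T$ the value $0$. Then $\xi$ has value $x$, the vector $g$ has value $0$, and $\Delta=\det(\partial g/\partial T)$ has value $1$. So
$$C=\bigl(S[T]/(g)\bigr)[1/\Delta]\tag{4}$$
is a chart. By (3) we have $f(\xi)\in\mathfrak aC$, so $dF(\xi)\in\mathfrak aC$ by (2). Since $C$ is flat over $A$, we may cancel $d$. Thus the $Y$-part of $\xi$ has value $y$ and solves $F$ modulo $\mathfrak aC$. ∎

**Proof of Theorem 2.** Suppose that some ideal is not good, and let $\mathfrak a$ be maximal among such ideals. Then $\mathfrak a\neq A$.

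If $\mathfrak a\ne\sqrt{\mathfrak a}$, then $\sqrt{\mathfrak a}$ is good. By Lemma 4, so is $(\sqrt{\mathfrak a})^{2^j}$ for every $j$. For large $j$ this ideal lies in $\mathfrak a$, so $\mathfrak a$ is good.

If $\mathfrak a=\sqrt{\mathfrak a}$, the ideals $\mathfrak a+(d^2)$ of Lemma 6 strictly contain $\mathfrak a$ and are therefore good. So again $\mathfrak a$ is good.

Both cases are contradictory. Hence every ideal is good, including $0$. ∎

**Remark 7.** The hypothesis on the fibres was used only to find covers. Covers also exist when each fibre is a filtered colimit of standard smooth algebras. Indeed, a factorization $Y\mapsto p(Z)$ through a standard smooth algebra $\kappa(\mathfrak p)[Z]/(h)$ gives the cover $(h,\ Y-p(Z),\ eV-1)$ in that fibre, where $e\in K$ is the idempotent of $\kappa(\mathfrak p)$. Lemma 5(a) joins these covers. So the same argument reduces Popescu's general theorem, in its standard smooth form, to the case of a base field.

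## 4. The construction in dimension one

In the setting of Theorem 1, the induction unwinds to an explicit chain of good ideals:
$$A\ \xrightarrow{\text{Lemma 6}}\ \mathfrak m\ \xrightarrow{\text{Lemma 4}}\ \text{all }\mathfrak m^{j}\ \xrightarrow{\text{Lemma 6}}\ \sqrt0\ \xrightarrow{\text{Lemma 4}}\ 0.$$

This construction uses the algebraic relations among given elements of $A'$, which cannot be read off from truncated power series. For the same reason, the algorithm of [PP] starts from a generic smoothness hypothesis, called $(**)$ there, and then works with a truncation. Under the same hypotheses, a single use of formula (4) gives the desingularization from a truncation.

Assume that $A$ and $A'$ have compatible coefficient fields $k\subseteq k'$. Let $B=A[Y]/(F)$, and let $v\colon B\to A'$ send $Y$ to $y$. Hypothesis $(**)$ reads as follows.

> For every minimal prime $\mathfrak P$ of $A'$, there are a system $h$ in $(F)$ and $c\in A[Y]$ such that $cF\in(h)$, $c(y)\notin\mathfrak P$, and $J_h(y)$ has full row rank modulo $\mathfrak P$.

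Choose $t\in\mathfrak m$ with $A/(t)$ Artinian. After replacing $t$ by a power, $\operatorname{Ann}(t)=\operatorname{Ann}(t^2)$ in $A$, and hence in every flat $A$-algebra.

The systems $(h,cZ-1)$ are covers in the factors of $A'_t=\prod_{\mathfrak P}A'_{\mathfrak P}$. Join them by Lemma 5(a), with $K=A_t$. Clear denominators as in Lemma 6, multiplying by further powers of $t$ to remove torsion. This gives a system $f$ in $A[X]$, a point $x=(y,z)$ and a matrix $\gamma$ over $A'$, and a positive power $d$ of $t$, such that
$$dF\in(f),\qquad f(x)=0,\qquad J_f(x)\gamma=d\mathbf 1.$$

**Proposition 8.** *From $f$, $d$ and the classes of $x,\gamma$ modulo $d^3A'$, one can write down a standard smooth $A$-algebra $C$ and a morphism $B\to C$ through which $v$ factors.*

*Proof.* The map $A\otimes_kk'\to A'$ of flat $A$-algebras is an isomorphism modulo $\mathfrak m$. Since $\mathfrak m$ is nilpotent modulo $d^3$, it is an isomorphism modulo $d^3$. Represent the given classes by $x_0,\gamma_0$ over $A\otimes_kk'$.

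These involve finitely many elements of $k'$. By (F3), the $k$-algebra generated by those elements becomes standard smooth after inverting one nonzero element. Call the resulting algebra $R\subseteq k'$. Then $D=A\otimes_kR$ is a chart, and $D/d^3D\to A'/d^3A'$ is injective.

Put $S=D[U]$ and $\tilde x=x_0+d^3U$. Give $U$ a value for which $\tilde x$ has value $x$. By the injectivity just noted, there are $b_0$ and $M$ over $S$ with
$$f(\tilde x)=d^3b_0,\qquad J_f(\tilde x)\gamma_0=d\mathbf 1+d^2M,$$
and moreover $F(\tilde x)\in dS$. The value of $b_0$ is killed by $d^3$, hence by $d$. So $b=db_0$ has value $0$.

Put $\xi=\tilde x+d\gamma_0T$, define $g$ and $C$ by (3) and (4), and give $T$ the value $0$. The value of $\Delta$ lies in $1+dA'$ and is therefore a unit. So $C$ is a chart, and $\xi$ has value $x$.

In $C$ we have $f(\xi)=d^2g=0$, so $dF(\xi)=0$. Also $F(\xi)\in dC$. Since $\operatorname{Ann}_C(d)=\operatorname{Ann}_C(d^2)$, it follows that $F(\xi)=0$. Thus $\xi$ defines the required morphism $B\to C$. Only the value of $U$, that is, the final map $C\to A'$, depends on more than the given classes. ∎
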